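\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\git}{/\!\!/}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Quotient singularities of self-dual representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

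\begin{document}

\begin{abstract}
Let $V$ be a self-dual representation of a connected reductive group $G$.
We show that $G$ has a normal subgroup $N$ whose invariants form a
polynomial ring, such that the induced linear action of $G/N$ on
$V\git N$ is free with closed orbits outside codimension two.
For self-dual representations, this removes the genericity hypothesis from
the construction of non-commutative resolutions by
\v{S}penko-Van den Bergh. It also implies that, in each dimension, self-dual
representations of connected semisimple groups have only finitely many
quotients. The proof uses no classification. It rests on a description of
magic windows for non-generic representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reduction to generic representations}
Let $G$ be a complex reductive group and $V$ a finite dimensional
representation of it. Following~\cite{SVdB}, we call $V$ \textit{generic}
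if all the points outside a closed subset of codimension at least two have
closed orbits and trivial stabilizers. In this case the quotient map
\begin{align*}
V \to V\git G=\Spec \oO(V)^G
\end{align*}
is a principal bundle in codimension one, so reflexive sheaves on $V\git G$
are the same as equivariant reflexive sheaves on $V$. Many results on
the singularities of $V\git G$ depend on this identification.

For a finite group, genericity costs nothing. By the theorem of
Chevalley-Shephard-Todd~\cite{Che, ST}, the normal subgroup $N$ generated by
pseudo-reflections has polynomial invariants, and $G/N$ acts generically on
the vector space $V\git N$. We consider the problem of finding such a
reduction for connected groups, and solve it for all \textit{self-dual}
representations, i.e. those with $V\cong V^{\vee}$. These include all the
orthogonal and all the symplectic representations.

\begin{thm}\label{intro:thm1}
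\emph{(Theorem~\ref{thm:main})}
Let $G$ be connected reductive and $V$ self-dual. Then $G$ has a closed
normal subgroup $N$ with the following properties:
\begin{enumerate}
\item $\oO(V)^N$ is a polynomial ring;
\item with its action of $G'=G/N$, the variety $V\git N$ is isomorphic to a
generic self-dual representation $V'$ of $G'$;
\item $\rank G' \le \dim V\git G$.
\end{enumerate}
In particular $V\git G\cong V'\git G'$.
\end{thm}

The group $G'$ may be trivial, and then $V\git G$ is an affine space.
The theorem is false without self-duality, already for $\CC^{\ast}$ and for
$\SL(6)$ (see Remark~\ref{rmk:sharp}).

The closest general result that we know is the restriction theorem of
Luna-Richardson~\cite{LR}. It makes the principal stabilizer trivial, but it
does not remove the strata of codimension one. Reductions of this type for
compact groups are studied in~\cite{GL}. For simple groups there are
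classification results. The representations with polynomial invariants are
listed in~\cite{KPV, Sch78}, and Schwarz~\cite{Sch95} showed that all but
finitely many representations without trivial summands are generic modulo
their kernels. Theorem~\ref{intro:thm1} applies to groups with any number of
simple factors and any center.

\subsection{Non-commutative resolutions and boundedness}
A \textit{non-commutative resolution} of a normal domain $R$ is an algebra
$\End_R(F)$ of finite global dimension, where $F$ is a non-zero finitely
generated reflexive $R$-module. It is \textit{crepant} if $R$ is Gorenstein
and $\End_R(F)$ is a maximal Cohen-Macaulay $R$-module~\cite{VdB04}.
\v{S}penko-Van den Bergh~\cite{SVdB} constructed non-commutative resolutions
of $\oO(V)^G$ for generic $V$, and gave conditions under which they are
crepant. For non-generic $V$ their algebras still have finite global
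dimension, but need not be of the form $\End_R(F)$.
Theorem~\ref{intro:thm1} makes their construction available for every
self-dual representation:

\begin{thm}\label{intro:thm2}
\emph{(Theorem~\ref{thm:ncr})}
Let $G$ be connected reductive and $V$ self-dual. Then $R=\oO(V)^G$ is
Gorenstein, and it has a non-commutative resolution $\End_R(F)$ in which $F$
is maximal Cohen-Macaulay and has $R$ as a direct summand. The associated
categorical resolution is weakly crepant in the sense of~\cite{Kuz}.
\end{thm}

We obtain a crepant resolution under a condition on the weights of $V'$,
and we do not claim that one always exists. The bound on the rank in
Theorem~\ref{intro:thm1} has a second consequence:

\begin{thm}\label{intro:thm3}
\emph{(Corollary~\ref{cor:finite})}
Fix $d\ge 0$. As $G$ runs over all connected semisimple groups and $V$ over
all their self-dual representations, the quotients $V\git G$ of dimension $d$
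fall into finitely many isomorphism classes.
\end{thm}

For $d=2$, Kempf~\cite{Kem} proved that the quotient is always a plane, even
without self-duality. Popov's finiteness theorem~\cite{Pop} fixes the group
and bounds the homological dimension of $\oO(V)^G$. In
Theorem~\ref{intro:thm3} the group is not fixed, and the pairs $(G, V)$
themselves are unbounded. For example, if $E$ is a self-dual representation of
a connected semisimple group $H$, then
\begin{align*}
(\CC^{2m}\otimes E)\git(\Sp(2m)\times H)\cong (\wedge^2E)\git H
\end{align*}
for every $m$ with $2m\ge \dim E$. We do not know whether
Theorem~\ref{intro:thm3} holds without self-duality.

\subsection{Windows for non-generic representations}
Let $\beta_1, \ldots, \beta_n$ be the weights of a self-dual representation
$V$, and $\Phi$ the set of roots of $G$. For a real cocharacter $\lambda$, we put
\begin{align}\label{def:eta}
\eta(\lambda)=\frac{1}{2}\sum_{i=1}^n\lvert\langle\lambda,\beta_i\rangle\rvert
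-\frac{1}{2}\sum_{\alpha\in\Phi}\lvert\langle\lambda,\alpha\rangle\rvert.
\end{align}
This is the width, in the direction $\lambda$, of the magic window
of~\cite{SVdB, HLS}. We call $V$ \textit{positive} if $\eta(\lambda)>0$ for
all $\lambda\neq 0$. The subgroup in Theorem~\ref{intro:thm1} is built by
applying the following result repeatedly:

\begin{thm}\label{intro:thm4}
\emph{(Theorem~\ref{thm:nonpos}, Theorem~\ref{thm:pos})}
Let $G$ be connected reductive and $V$ self-dual. Then $\oO(V)^N$ is a
polynomial ring in each of the following cases:
\begin{enumerate}
\item $N$ is minimal among the connected semisimple normal subgroups having a
real cocharacter $\lambda\neq 0$ with $\eta(\lambda)\le 0$;
\item $V$ is positive, and $N$ is the smallest closed subgroup containing the
stabilizers of all the closed orbits in Luna strata of codimension at most one.
\end{enumerate}
\end{thm}

To prove it, we push forward line bundles from attracting loci. For quivers,
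these push-forwards are the categorified Hall products. As in~\cite{SVdB},
they resolve every module of covariants by those whose weights lie in a
window. The new point is that, in both cases, each module in the window is
free or zero. In case (1) this follows from an inequality for weights.
In case (2) we use a reciprocity law for Hilbert series to produce an
equivariant idempotent on $V$, which has to be constant. The residue field
of $\oO(V)^N$ then has finite projective dimension.

\subsection{Notation and convention}
We work over $\CC$. From now on $G$ is connected reductive, with maximal torus
$T$, character lattice $M$ and Weyl group $W$. We choose a $W$-invariant inner
product $\langle-,-\rangle$ on $M_{\RR}$, and use it to regard real
cocharacters as elements of $M_{\RR}$. Let $B\supset T$ be the Borel subgroup
corresponding to the negative roots, $M^+$ the set of dominant weights, and
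$2\rho$ the sum of the positive roots. The irreducible representation with
highest weight $\chi\in M^+$ is written $U_{\chi}$. If $\mu\in M$ and
$\mu+\rho$ is regular, then $\mu^+\in M^+$ is determined by
$\mu^++\rho\in W(\mu+\rho)$. Terms involving $\mu^+$ are omitted when
$\mu+\rho$ is not regular.

Except in Remark~\ref{rmk:sharp}, $V$ is a self-dual representation of
dimension $n$. Its weights $\beta_1,\ldots,\beta_n$ are listed with
multiplicity. They are also the weights of $V^{\vee}$, and their sum is zero.
We set
\begin{align*}
\Sigma=\Big\{\sum_{i=1}^n c_i\beta_i : 0\le c_i\le 1\Big\}\subset M_{\RR}.
\end{align*}
The ring $\oO(V)$ is graded by degree, and $H(F,t)$ is the Hilbert series of a
graded module $F$. The empty set has infinite codimension.

\section{Preliminary}

\subsection{Normal subgroups}\label{subsec:normal}
Let $N\subset G$ be a closed normal subgroup, not necessarily connected.
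It is reductive, and has the form
\begin{align}\label{eq:normal}
N=N_1\cdot (N\cap Z(G)),
\end{align}
where $N_1$ is the product of the simple factors of $G$ contained in $N$.
We put $T_N=T\cap N$, and denote by $E_N\subset M_{\RR}$ the space of real
cocharacters of $T_N$. It is $W$-stable, contains the roots of $N_1$, and is
orthogonal to all the other roots. We write
\begin{align*}
p\colon M_{\RR}\to E_N, \qquad \pi\colon V\to V\git N
\end{align*}
for the orthogonal projection and the quotient map.
If $Gv$ is closed then so is $Nv$, because the $N$-orbits in $Gv$ all have the
same dimension.

\begin{lem}\label{lem:theta}
\emph{(i)} If $\oO(V)^N$ is a polynomial ring, then $V\git N$ is equivariantly
isomorphic to a self-dual representation of $G/N$.

\emph{(ii)} If $Z\subset V\git N$ is closed, $G$-stable and of codimension at
least two, then $\pi^{-1}(Z)$ has codimension at least two in $V$.
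\end{lem}
\begin{proof}
Let $\theta$ be a Chevalley involution of $G$, so that $\theta(t)=t^{-1}$ for
$t\in T$. Twisting a representation by $\theta$ gives its dual. Hence there is
$\Theta\in\GL(V)$ with $\Theta(gv)=\theta(g)\Theta(v)$.
By (\ref{eq:normal}) we have $\theta(N)=N$, so $\Theta$ induces a graded
automorphism of $\oO(V)^N$.

(i) Let $\mathfrak{m}\subset\oO(V)^N$ be the homogeneous maximal ideal.
A graded $G$-stable complement of $\mathfrak{m}^2$ in $\mathfrak{m}$ freely
generates $\oO(V)^N$. Thus $V\git N\cong(\mathfrak{m}/\mathfrak{m}^2)^{\vee}$.
The map $\Theta$ identifies this representation with its twist by $\theta$,
so it is self-dual.

(ii) Suppose that $\pi^{-1}(Z)$ has an irreducible component $D=\{f=0\}$ of
codimension one. Since $G$ is connected, $D$ is $G$-stable, and $f$ is a
semi-invariant. The semi-invariant $f\circ\Theta$ has the inverse character,
so $f\cdot(f\circ\Theta)$ is invariant. Its zero locus in $V\git N$ is
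non-empty of codimension one, and equals $\pi(D)\cup\pi(\Theta^{-1}D)$.
These two sets have the same dimension, because $\Theta$ descends to
$V\git N$. This contradicts $\pi(D)\subset Z$.
\end{proof}

\subsection{Luna slices}\label{subsec:luna}
Let $\Gamma$ be a reductive group acting linearly on $V$, and let $v$ be a
point with closed orbit. Its stabilizer $H$ is reductive. We decompose the slice
representation of $H$ as
\begin{align*}
S=V/(\mathrm{Lie}(\Gamma)\cdot v)=S^H\oplus S',
\end{align*}
and put $c_{\Gamma}(v)=\dim S'\git H$. We need the following results of Luna.

\begin{thm}\label{thm:luna}\emph{(\cite{Lu73, Lu75})}
\emph{(i)} Near the image of $v$, the variety $V\git\Gamma$ is \'etale locally
isomorphic to $S^H\times S'\git H$. The fiber of $V\to V\git\Gamma$ through
$v$ is the $\Gamma$-variety induced from the null cone of $S'$.

\emph{(ii)} The conjugacy class of the stabilizer of the closed orbit defines
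a finite stratification of $V\git\Gamma$. At the image of $v$, the stratum has
codimension $c_{\Gamma}(v)$.

\emph{(iii)} Let $w\in V$ be fixed by a subtorus $T'\subset\Gamma$. If the orbit
of $w$ under the centralizer of $T'$ is closed, then $\Gamma w$ is closed.
\end{thm}

\begin{lem}\label{lem:slice}
Suppose that $\Gamma=G$. Then $S$ is a self-dual representation of the
identity component $H^0$, and it is positive if $V$ is positive. The same holds
after removing from $S$ any summand on which $H^0$ acts trivially.
\end{lem}
\begin{proof}
We have $V\oplus\mathfrak{h}\cong S\oplus\mathfrak{g}$ as representations of
$H^0$, and $V$, $\mathfrak{g}$, $\mathfrak{h}$ are self-dual. So $S$ is
self-dual. After conjugation, a maximal torus of $H^0$ lies in $T$. The same
isomorphism then shows that the function (\ref{def:eta}) for $(H^0,S)$ is the
restriction of the one for $(G,V)$. Trivial summands affect neither property.
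\end{proof}

\subsection{Modules of covariants}\label{subsec:cov}
For a finite dimensional representation $U$ of $G$, we set
\begin{align*}
\Cov_N(U)=(U\otimes\oO(V))^N.
\end{align*}
Its elements are the $N$-equivariant morphisms $V\to U$. It is a finitely
generated torsion-free graded module over $R=\oO(V)^N$, with a compatible
action of $G$. If $Nv$ is closed, then evaluation at $v$ maps $\Cov_N(U)$ onto
$U^{N_v}$, since $N$ is reductive. We write $F^{\ast}=\Hom_R(F,R)$ for an
$R$-module $F$.

We will measure modules in codimension one by the invariant of
Benson and Crawley-Boevey~\cite{BC}. For a finitely generated graded
$R$-module $F$, the function $Q_F(t)=H(F,t)/H(R,t)$ is regular at $t=1$, with
value $\rank F$. We put
\begin{align*}
\psi(F)=-Q_F'(1).
\end{align*}

\begin{lem}\label{lem:psi}
\emph{(i)} If $F$ is torsion, then $\psi(F)\ge 0$, with equality if and only
if the support of $F$ has codimension at least two.

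\emph{(ii)} If $F$ is torsion-free, then $\psi(F^{\ast})=-\psi(F)$.
\end{lem}
\begin{proof}
The function $\psi$ is additive on exact sequences. For a homogeneous prime
$\mathfrak{p}$ of height $h$, the function $Q_{R/\mathfrak{p}}(t)/(1-t)^h$ has
a positive limit at $t=1$. Filtering a torsion module $F$ by shifts of the
modules $R/\mathfrak{p}$, we obtain
\begin{align}\label{eq:psi}
\psi(F)=\sum_{\mathrm{ht}(\mathfrak{p})=1}
\mathrm{length}(F_{\mathfrak{p}})\cdot\psi(R/\mathfrak{p}),
\qquad \psi(R/\mathfrak{p})>0.
\end{align}
This proves (i). For (ii), take a graded free submodule $F_0\subset F$ of the
same rank. We have $\psi(F_0^{\ast})=-\psi(F_0)$. Since $R$ is normal, its
localizations at height one primes are discrete valuation rings. Hence $F/F_0$
and $F_0^{\ast}/F^{\ast}$ have the same length at each such prime, and
(ii) follows from (\ref{eq:psi}).
\end{proof}

\subsection{Attracting loci}
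The following complexes are those used in~\cite{SVdB} and
in~\cite[Proposition~3.8]{HLS}. For $I\subset\{1,\ldots,n\}$, we put
$\sigma_I=\sum_{i\in I}\beta_i$.

\begin{lem}\label{lem:hall}
Let $\lambda\in M_{\RR}$ be dominant and $\chi\in M^+$. There is a morphism
$U_{\chi}\otimes\oO_V\to\kK$ in $D^b([V/G])$ with the following properties.

\emph{(i)} Its cone lies in the triangulated subcategory generated by the
vector bundles
\begin{align*}
U_{(\chi+\sigma_I)^+}\otimes\oO_V, \qquad
\emptyset\neq I\subset\{i:\langle\lambda,\beta_i\rangle<0\}.
\end{align*}

\emph{(ii)} If $U_{\chi'}$ occurs in $H^{\ast}(V,\kK)$, then
$\langle\lambda,\chi'\rangle\ge\langle\lambda,\chi\rangle$.
\end{lem}
\begin{proof}
Let $A\subset V$ be the sum of the weight spaces whose weights pair
non-positively with $\lambda$. It is $B$-stable. Let $\kK$ be the derived
push-forward, along the proper map $G\times^BA\to V$, of the line bundle
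given by $\chi$.

The $B$-module $(V/A)^{\vee}$ has the weights $\beta_i$ with
$\langle\lambda,\beta_i\rangle<0$. So the Koszul resolution of this line bundle
on $G/B\times V$ is filtered by shifts of the line bundles given by
$\chi+\sigma_I$, for all subsets $I$ of these indices. Its term of degree zero
corresponds to $I=\emptyset$. The Borel-Weil-Bott theorem now gives the
morphism and (i).

Each graded piece of the $B$-module $\CC_{\chi}\otimes\oO(A)$ is filtered by
characters $\mu$ with $\langle\lambda,\mu\rangle\ge\langle\lambda,\chi\rangle$.
Such a character contributes only $U_{\mu^+}$ to $H^{\ast}(V,\kK)$. Since
$\lambda$ is dominant, we have
$\langle\lambda,\mu^++\rho\rangle\ge\langle\lambda,\mu+\rho\rangle$.
This proves (ii).
\end{proof}

\section{Windows and polynomial rings of invariants}

\subsection{Window weights}
We fix a closed normal subgroup $N\subset G$, and consider the $W$-invariant
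polytope
\begin{align*}
\nabla_N=\frac{1}{2}p(\Sigma)\subset E_N.
\end{align*}
For a dominant $\lambda\in E_N$, we have
\begin{align}\label{eq:support}
\max_{x\in\nabla_N}\langle\lambda,x\rangle
=\frac{1}{4}\sum_{i=1}^n\lvert\langle\lambda,\beta_i\rangle\rvert
=\frac{1}{2}\eta(\lambda)+\langle\lambda,\rho\rangle.
\end{align}
For $\chi\in M^+$, let $x(\chi)$ be the point of $\nabla_N$ nearest to
$p(\chi+\rho)$. We define
\begin{align*}
\lambda(\chi)=p(\chi+\rho)-x(\chi), \qquad
\BB_N=\{\chi\in M^+:\langle\lambda(\chi),\chi\rangle\le 0\}.
\end{align*}
Thus $\BB_N$ contains every $\chi\in M^+$ with $p(\chi+\rho)\in\nabla_N$.
We will run the descent of~\cite{SVdB} with the distance
$\lvert\lambda(\chi)\rvert$ as the inductive parameter. A norm on cocharacters
is also used to index window decompositions in~\cite{BPT}.

\begin{lem}\label{lem:near}
Let $\chi\in M^+$ and $\lambda=\lambda(\chi)$.

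\emph{(i)} The vector $\lambda$ is dominant, and
$\langle\lambda,\chi\rangle=\eta(\lambda)/2+\lvert\lambda\rvert^2$.

\emph{(ii)} If $\emptyset\neq I\subset\{i:\langle\lambda,\beta_i\rangle<0\}$,
then $\lvert\lambda((\chi+\sigma_I)^+)\rvert<\lvert\lambda\rvert$.
\end{lem}
\begin{proof}
Put $y=p(\chi+\rho)$ and $x=x(\chi)$. As $x$ is the nearest point to $y$, the
function $\langle\lambda,-\rangle$ attains its maximum over $\nabla_N$ at $x$.

(i) Let $\alpha$ be a positive root of $N_1$, with reflection $s$. The nearest
point map is $W$-equivariant and does not increase distances, so
$\lvert x-sx\rvert\le\lvert y-sy\rvert$. As $\langle\alpha,y\rangle>0$, this
gives $\langle\alpha,x\rangle\le\langle\alpha,y\rangle$. The other roots are
orthogonal to $E_N$, so $\lambda$ is dominant. The equality follows from
$\langle\lambda,\chi+\rho\rangle=\langle\lambda,x\rangle+\lvert\lambda\rvert^2$
and (\ref{eq:support}).

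(ii) Write $x=\sum c_ip(\beta_i)$ with $0\le c_i\le 1/2$. By maximality,
$c_i=0$ if $\langle\lambda,\beta_i\rangle<0$, and $c_i=1/2$ if
$\langle\lambda,\beta_i\rangle>0$. By self-duality we can choose distinct
indices $i'$, for $i\in I$, such that $\beta_{i'}=-\beta_i$. Changing
$(c_i,c_{i'})$ from $(0,1/2)$ to $(1/2,0)$ for all $i\in I$ shows that
\begin{align*}
x+p(\sigma_I)\in\nabla_N.
\end{align*}
This point has distance $\lvert\lambda\rvert$ from $y+p(\sigma_I)$. It is not
the nearest point, because $\langle\lambda,\sigma_I\rangle<0$ shows that it
does not maximize $\langle\lambda,-\rangle$. Since the distance to $\nabla_N$
is $W$-invariant, (ii) follows.
\end{proof}

\begin{prop}\label{prop:free}
Suppose that, for each $\chi\in\BB_N$, either $\Cov_N(U_{\chi})=0$ or $N$ acts
trivially on $U_{\chi}$. Then $R=\oO(V)^N$ is a polynomial ring.
\end{prop}
\begin{proof}
We first show that $\Cov_N(U_{\chi})$ has finite projective dimension for all
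$\chi\in M^+$. Since $p(M)$ is a lattice in $E_N$, only finitely many values
of $\lvert\lambda(\chi)\rvert$ lie below any given bound, and we may argue by
induction on this value. For $\chi\in\BB_N$ the module is free or zero by
assumption.

Suppose that $\chi\notin\BB_N$, and apply Lemma~\ref{lem:hall} to
$\lambda=\lambda(\chi)$. Each $U_{\chi'}$ occurring in $H^{\ast}(V,\kK)$
satisfies $\langle\lambda,\chi'\rangle>0$. As $\lambda\in E_N$, the group $N$
acts non-trivially on $U_{\chi'}$. So its $N$-invariants form a proper
$G$-submodule, and hence vanish. Thus the exact functor $\Gamma(V,-)^N$ sends
$\kK$ to zero. It follows that $\Cov_N(U_{\chi})$ lies in the triangulated
subcategory of $D^b(R)$ generated by the modules
$\Cov_N(U_{(\chi+\sigma_I)^+})$ with $I\neq\emptyset$. These are perfect by
Lemma~\ref{lem:near} (ii) and the induction hypothesis.

Now the $N$-invariant part of the Koszul complex of the origin in $V$ is a
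finite resolution of the residue field of $R$ by the modules
$\Cov_N(\wedge^jV^{\vee})$. So the residue field has finite projective
dimension. As $R$ is positively graded, it is a polynomial ring.
\end{proof}

\subsection{The non-positive case}

\begin{thm}\label{thm:nonpos}
Let $N$ be minimal among the connected semisimple normal subgroups of $G$ such
that $\eta(\lambda)\le 0$ for some $0\neq\lambda\in E_N$. Then $\oO(V)^N$ is a
polynomial ring.
\end{thm}
\begin{proof}
Let $\chi\in\BB_N$. We claim that there is a dominant $0\neq\lambda\in E_N$ with
\begin{align*}
\eta(\lambda)\le 0, \qquad \langle\lambda,\chi\rangle\le 0.
\end{align*}
If $\lambda(\chi)\neq 0$, we take $\lambda=\lambda(\chi)$ and use
Lemma~\ref{lem:near} (i). If $\lambda(\chi)=0$, we take any dominant
$0\neq\lambda\in E_N$ with $\eta(\lambda)\le 0$. One exists because $\eta$ is
$W$-invariant. In this case $p(\chi+\rho)\in\nabla_N$, so (\ref{eq:support})
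gives $\langle\lambda,\chi\rangle\le\eta(\lambda)/2\le 0$.

By the minimality of $N$, the vector $\lambda$ has a non-zero component in
every simple factor of $N$. Two non-zero dominant vectors of an irreducible
root system have positive inner product. Therefore $p(\chi)=0$, and $N$ acts
trivially on $U_{\chi}$. Proposition~\ref{prop:free} now applies.
\end{proof}

\begin{rmk}
For the adjoint representation $\eta$ vanishes identically, and
Theorem~\ref{thm:nonpos} recovers Chevalley's theorem on $\oO(\mathfrak{g})^G$.
For $G=\GL(d)$, the fact that the magic window of $[\mathfrak{g}/G]$ is
generated by the structure sheaf is proved in~\cite[Section~3.1]{Toda}.
\end{rmk}

\subsection{Reciprocity for Hilbert series}
In the rest of this section we assume that $V$ is positive.
By Lemma~\ref{lem:near} (i), we then have
\begin{align}\label{eq:Bpos}
\BB_N=\{\chi\in M^+:p(\chi+\rho)\in\nabla_N\}.
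\end{align}
By (\ref{eq:support}) and $W$-invariance, $p(\rho)$ lies in the interior of
$\nabla_N$ in $E_N$. In particular $0\in\BB_N$.

The next lemma is a form of Stanley's functional equation for
covariants~\cite{St79}. As $N$ may be disconnected we give a proof, using the
irrational shifts of Beck-Sottile~\cite{BS}.

\begin{lem}\label{lem:recip}
Let $m=n-\dim E_N$. For $\chi\in\BB_N$, we have
\begin{align*}
H(\Cov_N(U_{\chi}^{\vee}),t^{-1})=(-1)^mt^nH(\Cov_N(U_{\chi}),t).
\end{align*}
\end{lem}
\begin{proof}
Let $\Phi_N$ and $W_N$ be the set of roots and the Weyl group of $N_1$. We write
\begin{align*}
\frac{1}{\lvert W_N\rvert}\mathrm{ch}(U_{\chi})
\prod_{\alpha\in\Phi_N}(1-e^{\alpha})=\sum_{\nu\in M}b_{\nu}e^{\nu}.
\end{align*}
For $\nu\in M$, let $L_{\nu}$ be the set of $a\in\ZZ^n$ such that
$\nu+\sum a_i\beta_i$ is trivial on $T_N$. We put $\lvert a\rvert=\sum a_i$ and
\begin{align*}
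h_{\nu}(t)=\sum_{a\in L_{\nu}\cap\ZZ_{\ge 0}^n}t^{\lvert a\rvert}.
\end{align*}
By (\ref{eq:normal}), the Weyl integration formula applies to $N$ and $T_N$.
It gives
\begin{align*}
H(\Cov_N(U_{\chi}),t)=\sum_{\nu}b_{\nu}h_{\nu}(t), \qquad
H(\Cov_N(U_{\chi}^{\vee}),t)=\sum_{\nu}b_{\nu}h_{-\nu}(t).
\end{align*}
Since $\sum\beta_i=0$, the map $a\mapsto(-1,\ldots,-1)-a$ is a bijection
$L_{\nu}\to L_{-\nu}$. So it suffices to prove, whenever $b_{\nu}\neq 0$, the
identity of rational functions
\begin{align}\label{eq:cones}
\sum_{a\in L_{\nu}\cap\ZZ_{<0}^n}t^{\lvert a\rvert}
=(-1)^m\sum_{a\in L_{\nu}\cap\ZZ_{\ge 0}^n}t^{\lvert a\rvert}.
\end{align}

Such a $\nu$ lies in the convex hull of $W(\chi+2\rho)$. Since
$p(\chi+\rho)\in\nabla_N$ and $p(\rho)$ is interior to $\nabla_N$, the point
$p(\nu)$ is interior to $p(\Sigma)$. Hence $p(\nu)=\sum c_ip(\beta_i)$ with
$0<c_i<1$. In other words, the affine space
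\begin{align*}
A=\Big\{a\in\RR^n:p(\nu)+\sum a_ip(\beta_i)=0\Big\}
\end{align*}
meets the open cube $(-1,0)^n$. The $p(\beta_i)$ span $E_N$ by positivity, so
the direction space $A_0$ of $A$ has dimension $m$. We may assume that
$L_{\nu}\neq\emptyset$. Then $L_{\nu}\subset A$ is a coset of the full lattice
$L_0\subset A_0$. The rational cone $C=A_0\cap\RR_{\ge 0}^n$ contains
$(1,\ldots,1)$, so it has dimension $m$. For any $q\in A\cap(-1,0)^n$, we have
\begin{align*}
L_{\nu}\cap\ZZ_{\ge 0}^n=L_{\nu}\cap(q+C), \qquad
L_{\nu}\cap\ZZ_{<0}^n=L_{\nu}\cap(q-C).
\end{align*}

We triangulate $C$ into simplicial cones with generators in $L_0$. Avoiding
countably many hyperplanes, we choose $q$ so that no point of $L_{\nu}-q$ lies
in the linear span of a facet of one of these cones. Let $C'$ be one of the
cones, with generators $v_1,\ldots,v_m$. Let $P(t)$ be the sum of
$t^{\lvert a\rvert}$ over the points $a\in L_{\nu}$ in the parallelepiped
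$q+\sum_j(0,1)v_j$. Then the sums of $t^{\lvert a\rvert}$ over
$L_{\nu}\cap(q+C')$ and over $L_{\nu}\cap(q-C')$ are respectively
\begin{align*}
P(t)\prod_{j=1}^m\frac{1}{1-t^{\lvert v_j\rvert}}, \qquad
P(t)\prod_{j=1}^m\frac{t^{-\lvert v_j\rvert}}{1-t^{-\lvert v_j\rvert}}.
\end{align*}
They differ by the factor $(-1)^m$. Summing over $C'$ gives (\ref{eq:cones}).
\end{proof}

\begin{cor}\label{cor:stable}
If $V$ is positive, then a general point of $V$ has a closed $G$-orbit and a
finite stabilizer.
\end{cor}
\begin{proof}
Let $Gv$ be a closed orbit over the open stratum, with $H$ and $S'$ as in
Subsection~\ref{subsec:luna}. Since $c_G(v)=0$, we have $\oO(S')^{H^0}=\CC$.
By Lemma~\ref{lem:slice}, we can apply Lemma~\ref{lem:recip} to $(H^0,S')$ with
$N=H^0$ and $\chi=0$. It gives $1=\pm t^{\dim S'}$, so $S'=0$. The zero
representation is positive only for the trivial group, so $H$ is finite.
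By Theorem~\ref{thm:luna} (i), the fiber through $v$ is $Gv$.
\end{proof}

\subsection{The positive case}
The following proposition is the main step.

\begin{prop}\label{prop:key}
Suppose that $V$ is positive. Let $\chi\in\BB_N$ be such that
$\Cov_N(U_{\chi})\neq 0$. If $Nv$ is a closed orbit with $c_N(v)\le 1$, then
$N_v$ acts trivially on $U_{\chi}$.
\end{prop}
\begin{proof}
Put $U=U_{\chi}$, $F=\Cov_N(U)$ and $F'=\Cov_N(U^{\vee})$. The pairing of $U$
with $U^{\vee}$ gives a map of graded $R$-modules
\begin{align*}
j\colon F'\to F^{\ast}.
\end{align*}
We first show that $j$ is an isomorphism in codimension one.

Suppose that $j(s')=0$. If $Nw$ is closed, then $s'(w)\in(U^{\vee})^{N_w}$
annihilates $U^{N_w}$, because evaluation maps $F$ onto $U^{N_w}$. Since $N_w$
is reductive, $s'(w)=0$. Such points $w$ are dense by
Corollary~\ref{cor:stable}, so $j$ is injective.

Dividing the identity of Lemma~\ref{lem:recip} for $\chi$ by the one for $0$,
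we obtain $Q_{F'}(t^{-1})=Q_F(t)$. Together with Lemma~\ref{lem:psi} (ii), this
gives
\begin{align*}
\rank F'=\rank F^{\ast}, \qquad \psi(F')=-\psi(F)=\psi(F^{\ast}).
\end{align*}
By Lemma~\ref{lem:psi} (i), the cokernel of $j$ is supported in codimension at
least two.

Let $Y\subset V\git N$ be the largest open subset on which $F$ is locally free
and $j$ is an isomorphism. Its complement has codimension at least two. It is
stable under $G$ and under the scaling action of $\CC^{\ast}$.
Locally on $Y$, choose a basis $s_1,\ldots,s_k$ of $F$, and let
$s_1',\ldots,s_k'$ be the dual basis of $F'$. The formula
\begin{align*}
e(w)=\sum_{i=1}^ks_i(w)\otimes s_i'(w)\in\End(U)
\end{align*}
does not depend on the basis. So it defines a morphism
$e\colon\pi^{-1}(Y)\to\End(U)$ which is $G$-equivariant and invariant under
scaling. Its values are idempotents of trace $k$, and $k>0$ since $F\neq 0$ is
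torsion-free.

By Lemma~\ref{lem:theta} (ii), the complement of $\pi^{-1}(Y)$ has codimension
at least two, so $e$ extends to $V$. Being invariant under scaling, the
extension is constant. Its value is therefore a non-zero idempotent in
$\End_G(U)$, which is the identity by Schur's lemma. Thus the vectors $s_i(w)$
span $U$ for every $w\in\pi^{-1}(Y)$. They are fixed by $N_w$, so $N_w$ acts
trivially on $U$.

Finally, if $c_N(v)\le 1$, then the stratum through $\pi(v)$ meets $Y$.
Hence a conjugate of $N_v$ acts trivially on $U$, and so does $N_v$.
\end{proof}

We define $K\subset G$ to be the smallest closed subgroup which contains $G_v$
for every $v$ such that $Gv$ is closed and $c_G(v)\le 1$. It is normal.

\begin{thm}\label{thm:pos}
Suppose that $V$ is positive. Then $\oO(V)^K$ is a polynomial ring.
If $K$ is trivial, then $V$ is generic.
\end{thm}
\begin{proof}
Let $Gv$ be closed with $c_G(v)\le 1$. Then $Kv$ is closed and $K_v=G_v$.
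The slice at $v$ for $K$ is the direct sum of the slice for $G$ and
$\mathfrak{g}/\mathfrak{k}$. As $K$ is normal, it acts trivially on
$\mathfrak{g}/\mathfrak{k}$. Therefore $c_K(v)=c_G(v)\le 1$.

Now let $\chi\in\BB_K$ with $\Cov_K(U_{\chi})\neq 0$.
By Proposition~\ref{prop:key} for $N=K$, all these groups $G_v$ act trivially
on $U_{\chi}$, and hence so does $K$. The first assertion follows from
Proposition~\ref{prop:free}.

Suppose that $K$ is trivial. By Theorem~\ref{thm:luna}, outside a closed subset
of $V\git G$ of codimension at least two, each fiber of $V\to V\git G$ is a
single free orbit. The preimage of this subset has codimension at least two by
Lemma~\ref{lem:theta} (ii), so $V$ is generic.
\end{proof}

\section{The reduction theorem and its applications}

\subsection{A bound on the rank}

\begin{lem}\label{lem:rank}
If $V$ is positive, then $\rank G\le\dim V\git G$.
\end{lem}
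\begin{proof}
We use induction on $\dim V$, and may assume that $r=\rank G>0$. Group the
terms of (\ref{def:eta}) according to the lines spanned by the weights and
roots. Since $\eta$ takes a positive value, some line $\ell\subset M_{\RR}$
through the origin satisfies
\begin{align}\label{eq:line}
\sum_{\beta_i\in\ell}\lvert\beta_i\rvert
>\sum_{\alpha\in\Phi\cap\ell}\lvert\alpha\rvert.
\end{align}
Let $T'\subset T$ be the subtorus of dimension $r-1$ annihilated by
$\ell\cap M$, and $L$ its centralizer in $G$. The group $L/T'$ is connected
reductive of rank one, with roots $\Phi\cap\ell$. Its representation $V^{T'}$
is non-zero and self-dual, and is positive by (\ref{eq:line}).
By Corollary~\ref{cor:stable}, there is $0\neq v\in V^{T'}$ with $Lv$ closed.
Then $Gv$ is closed by Theorem~\ref{thm:luna} (iii), and $H=G_v$ has rank at
least $r-1$.

As $Gv$ is closed and $v\neq 0$, some homogeneous invariant $f$ of positive
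degree has $f(v)\neq 0$. The differential $df_v$ vanishes on
$\mathfrak{g}\cdot v$ but not on $v$. So $v$ gives a non-zero $H$-fixed vector
of the slice $S$. Write $S=S^{H^0}\oplus S''$. Then $\dim S''<\dim V$, and
$S''$ is a positive self-dual representation of $H^0$ by
Lemma~\ref{lem:slice}. By the induction hypothesis,
\begin{align*}
\dim V\git G=\dim S^{H^0}+\dim S''\git H^0\ge 1+(r-1).
\end{align*}
This proves the lemma.
\end{proof}

\subsection{Reduction to generic representations}
We can now prove Theorem~\ref{intro:thm1}, in a slightly stronger form.

\begin{thm}\label{thm:main}
Let $V$ be any self-dual representation of $G$. There is a closed normal
subgroup $N\subset G$ such that $V\git N$ is equivariantly isomorphic to a
self-dual, positive and generic representation $V'$ of $G'=G/N$. Moreover
\begin{align}\label{eq:bounds}
\rank G'\le\dim V\git G, \qquad \dim V'=\dim G'+\dim V\git G.
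\end{align}
\end{thm}
\begin{proof}
Given the first assertion, (\ref{eq:bounds}) follows from Lemma~\ref{lem:rank}
and genericity. We prove the first assertion by induction on $\dim G$.
Dividing by the kernel, we may assume that $V$ is faithful. If $V$ is positive
and generic, we take $N$ to be trivial.

Otherwise it suffices to find a closed normal subgroup $N_0$ of positive
dimension with polynomial invariants. Indeed, by Lemma~\ref{lem:theta} (i), the
induction hypothesis then applies to the action of $G/N_0$ on $V\git N_0$, and
we take $N$ to be the preimage of the subgroup that it provides.

Suppose first that $V$ is not positive. Take a dominant $\lambda\neq 0$ with
$\eta(\lambda)\le 0$. It is not central, since $V$ is faithful. Let $w_0\in W$
be the longest element. Then $\lambda-w_0\lambda$ is non-zero and lies in the
span of the roots. On the dominant cone, the first sum in (\ref{def:eta}) is
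subadditive and the second is linear. Since $-w_0\lambda$ is dominant, we obtain
\begin{align*}
\eta(\lambda-w_0\lambda)\le\eta(\lambda)+\eta(-w_0\lambda)
=2\eta(\lambda)\le 0.
\end{align*}
Hence a subgroup as in Theorem~\ref{thm:nonpos} exists, and we take it for $N_0$.

Suppose next that $V$ is positive but not generic. By Theorem~\ref{thm:pos},
the subgroup $K$ is non-trivial and has polynomial invariants. If it were
finite, it would be generated by pseudo-reflections~\cite{ST}. This is
impossible, because $\sum\beta_i=0$ implies $G\subset\SL(V)$. So we can take
$N_0=K$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Self-duality cannot be dropped from Theorem~\ref{thm:main}.

(i) Let $\CC^{\ast}$ act on $\CC^3$ with weights $(2,-1,-1)$. The quotient is
the $A_1$ surface singularity, so $N$ would have to be finite. But the null
cone contains a divisor, so no quotient by a finite subgroup is generic. This
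representation is quasi-symmetric in the sense of~\cite{SVdB}.

(ii) Let $\SL(6)$ act on tuples
$(\omega,v_1,\ldots,v_4)\in\wedge^2\CC^6\oplus(\CC^6)^{\oplus 4}$.
A general stabilizer is $\Sp(2)$, so $N$ would have to be $\SL(6)$. The
quotient has dimension $39-35+3=7$. If we give $\omega$ degree two and $v_i$
degree one, then the degree of every homogeneous invariant is divisible by six.
The eight invariants
\begin{align*}
\omega^3, \qquad \omega^2\wedge v_i\wedge v_j\ \ (i<j), \qquad
\omega\wedge v_1\wedge v_2\wedge v_3\wedge v_4
\end{align*}
have degree six and are linearly independent, so the quotient is singular.
\end{rmk}

\subsection{Non-commutative resolutions}
In this subsection we take $(G',V')$ as in Theorem~\ref{thm:main}, and all the
notation for weights and covariants refers to this pair. We put
\begin{align*}
R=\oO(V)^G\cong\oO(V')^{G'}, \qquad
\BB=\{\chi\in M^+:\chi+\rho\in\Sigma/2\}.
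\end{align*}
By (\ref{eq:Bpos}), we have $\BB=\BB_{G'}$. This set is finite and contains $0$.
We will use the following theorem of Van den Bergh, stated for self-dual
representations.

\begin{thm}\label{thm:CM}\emph{(\cite{VdB91}, see also~\cite[Section~4.4]{SVdB})}
Suppose that $V'$ has a point with closed orbit and finite stabilizer.
If $\chi\in M^+$ and $\chi+2\rho$ lies in the interior of $\Sigma$, then
$\Cov_{G'}(U_{\chi})$ is zero or maximal Cohen-Macaulay.
\end{thm}

Once $V'$ is available, the following is the construction of~\cite{SVdB}. We
include the short argument.

\begin{thm}\label{thm:ncr}
Let $U=\bigoplus_{\chi\in\BB}U_{\chi}$, $F=\Cov_{G'}(U)$ and
$\Lambda=\End_R(F)$. Let $e\in\Lambda$ be the projection onto the summand $R$
of $F$.

\emph{(i)} The ring $R$ is Gorenstein, $F$ is maximal Cohen-Macaulay, and
$\Lambda$ has finite global dimension.

\emph{(ii)} The resolution is weakly crepant: on perfect complexes, the fully
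faithful left adjoint of $(-)e\colon D^b(\Lambda)\to D^b(R)$ is also a right
adjoint.

\emph{(iii)} If no $\chi+\rho$ with $\chi\in M^+$ lies on the boundary of
$\Sigma/2$, then $\Lambda$ is a non-commutative crepant resolution of $R$.
\end{thm}
\begin{proof}
Since $V'$ is generic, its quotient map is a principal bundle over an open set
$Y$ such that both $Y$ and its preimage have complements of codimension at
least two. Each module of covariants is therefore the module of sections of the
associated vector bundle on $Y$. Hence $F$ is reflexive and
$\Lambda=\Cov_{G'}(\End(U))$.

(i) The graded domain $R$ is Cohen-Macaulay~\cite{HR}. It is Gorenstein by
Lemma~\ref{lem:recip} for $\chi=0$ and Stanley's
criterion~\cite[Theorem~4.4]{St78}. For $\chi\in\BB$, the weight $\chi+2\rho$
is interior to $\Sigma$, because $\rho$ is interior to $\Sigma/2$. So $F$ is
maximal Cohen-Macaulay by Theorem~\ref{thm:CM}.

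Consider the exact functor $\Psi=\Hom_{[V'/G']}(U\otimes\oO,-)$ to right
$\Lambda$-modules. For $\chi\in\BB$, the module $\Psi(U_{\chi}\otimes\oO)$ is
projective. Let $\chi\notin\BB$ and $\lambda=\lambda(\chi)$. For all
$\chi'\in\BB$, formula (\ref{eq:support}) and Lemma~\ref{lem:near} (i) give
\begin{align*}
\langle\lambda,\chi'\rangle\le\eta(\lambda)/2<\langle\lambda,\chi\rangle.
\end{align*}
Thus $\Psi$ kills the object $\kK$ of Lemma~\ref{lem:hall}. By induction on
$\lvert\lambda(\chi)\rvert$, every $\Psi(U_{\chi}\otimes\oO)$ has finite
projective dimension. Applying $\Psi$ to the Koszul complex of the origin
tensored with $U$, we see that $\Lambda_0=\End_{G'}(U)$ has finite projective
dimension. As $\Lambda$ is noetherian and non-negatively graded, with
$\Lambda_0$ semisimple, it has finite global dimension.

(ii) The two adjoints are $-\otimes^{\mathbf{L}}_Re\Lambda$ and
$\RHom_R(\Lambda e,-)$. The first is fully faithful since $e\Lambda e=R$.
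We have $\Lambda e=F$, and $\RHom_R(F,R)=F^{\ast}=e\Lambda$ by (i).
So the two functors agree on perfect complexes.

(iii) Let $U_{\chi''}$ be a summand of $U_{\chi}^{\vee}\otimes U_{\chi'}$ with
$\chi,\chi'\in\BB$. Then $\chi''+2\rho$ lies in the convex hull of the Weyl
orbit of $-w_0(\chi+\rho)+(\chi'+\rho)$. By assumption this point is interior
to $\Sigma$. So $\Lambda$ is maximal Cohen-Macaulay by Theorem~\ref{thm:CM}.
\end{proof}

The same set of weights decides whether there is any singularity to resolve:

\begin{cor}
The quotient $V\git G$ is smooth if and only if $\BB=\{0\}$.
\end{cor}
\begin{proof}
If $\BB=\{0\}$, then $R$ is a polynomial ring by Proposition~\ref{prop:free}.
Conversely, suppose that $R$ is regular and $0\neq\chi\in\BB$. The graded module
$\Cov_{G'}(U_{\chi})$ is non-zero and maximal Cohen-Macaulay, hence free. Its
generators have positive degrees, so its dual has an element of negative
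degree. But by genericity its dual is $\Cov_{G'}(U_{\chi}^{\vee})$, which is
non-negatively graded. This is a contradiction.
\end{proof}

\subsection{Boundedness}

\begin{cor}\label{cor:finite}
For each $d\ge 0$, there are only finitely many isomorphism classes of
$d$-dimensional varieties $V\git G$ with $G$ connected semisimple and $V$
self-dual.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, we have $V\git G\cong V'\git G'$, where $G'$ is
connected semisimple of rank at most $d$ and $\dim V'=\dim G'+d$. There are
finitely many such groups, and each has finitely many representations of a
given dimension.
\end{proof}

\end{document}
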